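\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{DupSheaf}{Theorem~\ref{Sheaves}}
\newtheorem*{DupIH}{Theorem~\ref{Main}}
\newtheorem*{DupCone}{Theorem~\ref{Cones}}
\newtheorem*{DupNo}{Corollary~\ref{NoGM}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Met}{\mathrm{Met}_P}
\newcommand{\Top}{\mathrm{Top}_P}
\newcommand{\sS}{\mathrm{sSet}_P}
\newcommand{\Sing}{\mathrm{Sing}_P}
\newcommand{\Cone}{\mathrm{Cone}_P}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Conc}{\operatorname{Conc}}
\newcommand{\supp}{\operatorname{supp}}
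\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\FF}{\mathbf F}
\newcommand{\p}{\bar p}
\newcommand{\IH}{I\!H}

\title[Classifying spaces for intersection cohomology]{Classifying spaces for intersection cohomology and representability in stratified homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goresky and MacPherson asked whether intersection cohomology is given by homotopy classes of maps to a classifying space. Douteau asked whether it is representable in his homotopy category of stratified spaces. We show that the answer is yes to the first question and no to the second. For every finite poset, perversity, degree and coefficient group or spectrum, we construct a stratified space $K$ such that the intersection cohomology of any metrizable stratified space $X$ is the set of stratum-preserving homotopy classes of continuous maps $X\to K$. We also construct classifying spaces for arbitrary sheaves on separable metrizable stratified spaces.

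We then identify the homotopy theory in which these results hold: it is that of presheaves on cones. This gives a Whitehead theorem with no fibrancy hypothesis. Finally, we characterize the invariants which are representable in the model category of filtered simplicial sets. Intersection cohomology is not among them, even on closed pseudomanifolds with one singular stratum, and the only topologically invariant cohomology theories represented there are the unstratified ones.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Intersection cohomology \cite{GM1,GM2} behaves in many ways like a cohomology theory. It has Mayer--Vietoris sequences, products and Steenrod squares, and it is invariant under stratum-preserving homotopies. For ordinary cohomology, such properties are explained by Eilenberg--MacLane spaces. Goresky and MacPherson asked for a similar explanation: a category of spaces, maps and homotopies, together with a classifying space for intersection cohomology \cite[IX, Problem 11]{Borel}.

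In \cite{Dou}, Douteau built a model category $\sS$ of simplicial sets filtered over a poset $P$, as a setting for this problem. He proposed to determine which invariants of stratified spaces are representable in it. The first open case was intersection cohomology, with the hope that stratified spectra would then yield generalized theories. The closest later results are the following.
\begin{itemize}
\item Douteau and Waas \cite{DW} proved that $\sS$ and the category $\Top$ of filtered topological spaces have the same homotopy theory. Haine \cite{Haine} related a localization of it to $\infty$-categories.
\item Chataur and Tanr\'e \cite{CT} constructed filtered simplicial sets $K$ such that the intersection cohomology of $X$ is the set of simplicial homotopy classes of maps $\Sing(X)\to K$. This is a simplicial answer to the question of Goresky and MacPherson. Their homotopy classes are neither classes of continuous maps defined on $X$, nor morphisms in the homotopy category of $\sS$.
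\item Classifying spaces for sheaves on manifolds were obtained by Madsen and Weiss \cite{MW} and by Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP}. Ayala, Francis and Rozenblyum \cite{AFR} studied homotopy invariant sheaves on conically smooth stratified spaces.
\end{itemize}

In this article we construct topological classifying spaces, and we settle the question of representability in $\sS$. Both answers come from the cone formula. The intersection cohomology of a cone $cL$ is a truncation of the cohomology of $L$, so it does not satisfy Mayer--Vietoris \emph{in the variable $L$}. Maps from $cL$ to a fibrant object always do. A classifying space therefore cannot be fibrant, and its links have to jump along its strata. Once this is allowed, it exists. In the first interesting case, it is the mapping cylinder of the moment map $\mathbb{CP}^\infty\to\Delta^\infty$ (subsection \ref{Moment}).

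\subsection*{Outline of the paper}
The poset $P$ is finite throughout, and we follow \cite{Dou} in calling spaces and maps over $P$ \emph{filtered}. In section \ref{SecSheaves}, we show that homotopy invariant sheaves on metrizable filtered spaces are closed under colimits. In section \ref{SecClass}, we realize those colimits by filtered spaces and deduce a general representability theorem.

\begin{DupSheaf}
Let $\Ss$ be a class of test spaces, for instance the separable metrizable filtered spaces, and let $F$ be a sheaf of small $\infty$-groupoids on $\Ss$. There is a metrizable filtered space $B$ with $\Map(X,B)\simeq\colim_n F(X\times\Delta^n)$, naturally in $X\in\Ss$.
\end{DupSheaf}

In section \ref{SecIH}, we apply the same tools to Deligne's sheaf and obtain our main result. The spaces it provides are explicit alternations of cones and bar constructions (Remark \ref{Formula}).

\begin{DupIH}
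For every perversity $\p$, every abelian group or spectrum $E$ and every integer $k$, there is a metrizable filtered space $K(E,k,\p)$ such that
\[
\IH^k_{\p}(X;E)\cong[X,K(E,k,\p)],
\]
naturally in the metrizable filtered space $X$.
\end{DupIH}

In section \ref{SecCones}, we describe the homotopy theory to which these spaces give access. Let $\Cone$ be the $\infty$-category of filtered cones on compact spaces.

\begin{DupCone}
The $\infty$-category of presheaves on $\Cone$ embeds fully faithfully in that of metrizable filtered spaces, and its image contains all finite dimensional locally conical spaces. A map between two such spaces is a filtered homotopy equivalence if and only if it induces weak equivalences on $\Map(C,-)$ for all cones $C$.
\end{DupCone}

This applies to all filtered polyhedra, fibrant or not. The theory of \cite{Dou} is obtained by keeping only those cones which are simplices.

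In section \ref{SecModel}, we prove that a homotopy invariant sheaf is representable in $\sS$ exactly when it satisfies Mayer--Vietoris in the link variable (Theorem \ref{Criterion}). For intersection cohomology, representability already fails at the level of sets.

\begin{DupNo}
Let $\p$ be a non-zero Goresky--MacPherson perversity, $\pi$ a non-zero abelian group and $k\geq2$. On closed oriented PL pseudomanifolds, the functor $\IH^k_{\p}(-;\pi)$ is not represented by any object of the homotopy category of $\sS$, or of a left Bousfield localization of $\sS$.
\end{DupNo}

Changing the theory does not help. A cohomology theory represented by a spectrum in $\sS$ which ignores artificial strata in Euclidean space ignores all strata (Theorem \ref{Rigid}). Section \ref{SecEx} contains examples, among them a weak equivalence of compact polyhedra which changes intersection cohomology.

Several of our tools are classical. The realization of section \ref{SecClass} is a variant of the constructions of Milnor \cite{Milnor} and Segal \cite{Segal}. When $P$ is a point, Theorem \ref{Main} is Huber's theorem \cite{Huber}, and Theorem \ref{Sheaves} is a topological counterpart of the main result of \cite{BBP}, with a different proof. Theorem \ref{Cones} is modelled on Elmendorf's theorem \cite{Elm} and on the use of basic singularity types in \cite{AFT}. The condition in Theorem \ref{Criterion} is an analogue of the cone-locality condition of \cite{AFR}.

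\section{Sheaves on filtered spaces}\label{SecSheaves}

In this section, we introduce homotopy invariant sheaves and prove that they are closed under colimits. We use $\infty$-categories as in \cite{HTT,HA}. Topological spaces belong to a fixed universe, to which the word \emph{small} refers. Categories of sheaves are formed in a larger one.

\begin{defin}
The open subsets of $P$ are the upward closed ones. A \emph{filtered space} is a space $X$ with a continuous map $\varphi\colon X\to P$, and a \emph{filtered map} is a continuous map over $P$. For $Q\subseteq P$, we put $X_Q=\varphi^{-1}(Q)$. The product of $X$ with an ordinary space is filtered through $X$. We write $\Map(X,Y)$ for the Kan complex whose $n$-simplices are the filtered maps $X\times\Delta^n\to Y$, and $[X,Y]$ for its set of components. The category of metrizable filtered spaces is denoted by $\Met$.
\end{defin}

Given an open cover $(U_a)$ of $X$ and a finite non-empty set $S$ of indices, put $U_S=\bigcap_{a\in S}U_a$. A presheaf of $\infty$-groupoids $F$ is a sheaf if $F(X)\simeq\lim_SF(U_S)$ for all open covers.

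\begin{defin}
Let $\X$ be the $\infty$-topos of sheaves on $\Met$. A sheaf $F$ is \emph{homotopy invariant} if $F(X)\to F(X\times[0,1])$ is an equivalence for all $X$. Such sheaves invert filtered homotopy equivalences, and they form a full subcategory $\X^h$.

For $Y\in\Met$, let $y_Y$ be the sheaf of sets of filtered maps to $Y$, and let $h_Y=\Map(-,Y)$. For any presheaf $F$, put
\[
\Conc F(X)=\colim_{[n]\in\Delta^{\mathrm{op}}}F(X\times\Delta^n).
\]
\end{defin}

The functor $\Conc$ preserves colimits of presheaves, and $\Conc y_Y=h_Y$. The set $\pi_0\Conc F(X)$ consists of the \emph{concordance classes} of sections over $X$: we identify the two ends of every section over $X\times[0,1]$.

A \emph{class of test spaces} is an essentially small full subcategory $\Ss\subset\Met$, closed under passing to open subspaces and under products with simplices. The separable spaces form such a class.

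\begin{lemma}\label{Restrict}
For $X\in\Met$, the restriction $F\mapsto F|_X$ from $\X$ to $\Shv(X)$ preserves limits and colimits. So does the restriction to sheaves on a class of test spaces.
\end{lemma}

\begin{proof}
Limits of sheaves are computed objectwise, and colimits are sheafifications of objectwise colimits. It is thus enough to see that the restriction of presheaves preserves local equivalences. These form the strongly saturated class generated by the covering sieves $R\to y_Y$. The restriction of such a map is a monomorphism. It is locally surjective, because an open cover of $Y$ pulls back to an open cover along any map $V\to Y$. Hence it is a local equivalence.
\end{proof}

In particular, these restrictions commute with truncations. A map in $\X$ is an equivalence if and only if its restriction to every $X$ is one.

\begin{lemma}\label{Yoneda}
For $Y\in\Met$, the presheaf $h_Y$ belongs to $\X^h$. For $F\in\X^h$, the natural map $\Map_\X(h_Y,F)\to F(Y)$ is an equivalence.
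\end{lemma}

\begin{proof}
Homotopy invariance is clear. Let $(U_a)$ be an open cover of $X$, and let $X'=(\coprod_SU_S\times\Delta^S)/{\sim}$ be the homotopy colimit of the $U_S$, filtered through $X$. Then $\Map(X',Y)$ is the Bousfield--Kan homotopy limit of the $\Map(U_S,Y)$. As $X$ is paracompact, a partition of unity gives a section of $X'\to X$, and linear interpolation shows that it is a homotopy inverse over $X$ \cite[Proposition 4.1]{Segal}. Homotopies over $X$ are filtered, so $h_Y$ is a sheaf.

Let $Y^{\Delta^n}$ be the space of maps from $\Delta^n$ to a single stratum of $Y$, with the uniform metric and the evident filtration. It represents the functor of filtered maps $X\times\Delta^n\to Y$. Thus $h_Y=\colim_ny_{Y^{\Delta^n}}$, and $\Map_\X(h_Y,F)=\lim_nF(Y^{\Delta^n})$. The inclusions of constant maps $Y\to Y^{\Delta^n}$ are filtered homotopy equivalences, so this limit is $F(Y)$.
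\end{proof}

\begin{prop}\label{Colimits}
The subcategory $\X^h$ is closed under colimits in $\X$.
\end{prop}

\begin{proof}
Let $q\colon X\times[0,1]\to X$ be the projection. Call $V\times W$ a \emph{box} if $V\subseteq X$ is open and $W\subseteq[0,1]$ is a non-empty, relatively open interval. For any $G\in\Shv(X)$ and any box, we have
\begin{equation}\label{Box}
G(V)\xrightarrow{\ \sim\ }(q^*G)(V\times W).
\end{equation}
Indeed, $W$ is locally compact, so $\Shv(V\times W)\simeq\Shv(V)\otimes\Shv(W)$, by \cite[7.3.1.11]{HTT} and \cite[4.8.1.19]{HA}. The constant sheaf functor of the interval $W$ is fully faithful and has a left adjoint \cite[A.1, A.2]{HA}. This is an adjunction between colimit-preserving functors whose counit is invertible, so it remains one after tensoring with $\Shv(V)$. Hence the pullback from $V$ to $V\times W$ is fully faithful, which gives \eqref{Box}.

For $F\in\X$, consider the natural map $\theta_X\colon q^*(F|_X)\to F|_{X\times[0,1]}$. By \eqref{Box}, its value on a box is $F(V)\to F(V\times W)$. Boxes form a basis of the topology, and a finite intersection of boxes is a box or is empty. A map of sheaves which is an equivalence on all boxes is therefore an equivalence. It follows that $F$ is homotopy invariant if and only if $\theta_X$ is an equivalence for all $X$. By Lemma \ref{Restrict}, the source and target of $\theta_X$ preserve colimits in $F$.
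\end{proof}

\begin{cor}\label{Cover}
For every open cover $(U_a)$ of $X\in\Met$, we have $h_X\simeq\colim_Sh_{U_S}$ in $\X$.
\end{cor}

\begin{proof}
Both sides lie in $\X^h$. By Lemma \ref{Yoneda}, they corepresent on $\X^h$ the functors $F\mapsto F(X)$ and $F\mapsto\lim_SF(U_S)$, which agree.
\end{proof}

\section{Classifying spaces of sheaves}\label{SecClass}

In this section, we show that the sheaves $h_Y$ are closed under the operations we will need, and we prove Theorem \ref{Sheaves}.

We say that $Y\in\Met$ is a \emph{classifying space} for $F$ if $F\simeq h_Y$. Let $\R\subset\X^h$ be the full subcategory of sheaves which have one. By Lemma \ref{Yoneda}, $\Map_\X(h_X,h_Y)\simeq\Map(X,Y)$. So $\R$ is the $\infty$-category of metrizable filtered spaces, and a classifying space is unique up to filtered homotopy equivalence.

\subsection{Realizing colimits}

Recall that every metrizable space embeds in the unit ball of a normed space.

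\begin{defin}
Let $\J$ be a small poset and $Y\colon\J\to\Met$ a diagram. Let $\|Y\|$ be the set of pairs $(t,y)$, where
\begin{itemize}
\item $t\colon\J\to[0,1]$ has sum $1$ and is supported on a finite chain,
\item $y$ is a point of $Y_{\min\supp t}$.
\end{itemize}
For $j\in\supp t$, write $y_j$ for the image of $y$ in $Y_j$. Choose embeddings $e_j$ of $Y_j$ in the unit balls of normed spaces $V_j$. We topologize $\|Y\|$ by the injection $(t,y)\mapsto(t_j,t_je_j(y_j))_j$ into the $\ell^1$-sum of the spaces $\mathbb R\oplus V_j$, and we put $\varphi(t,y)=\varphi(y)$.
\end{defin}

A map $Z\to\|Y\|$ is continuous if and only if each $t_j$ is continuous and each $y_j$ is continuous on $\{t_j>0\}$. Necessity is clear. Conversely, these conditions make every coordinate continuous, since $e_j$ is bounded. Near a point with support $\sigma$, the coordinates outside $\sigma$ have total norm at most $2(1-\sum_{j\in\sigma}t_j)$, which tends to $0$. This proves sufficiency. On $\{t_j>0\}$ we have $\varphi(t,y)=\varphi(y_j)$, so $\varphi$ is continuous and $\|Y\|\in\Met$.

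The sets $U_j=\{t_j>0\}$ form an open cover of $\|Y\|$, and $U_S$ is empty unless $S$ is a chain. Let $\Sigma$ be the poset of finite non-empty chains of $\J$, ordered by reverse inclusion. Since $y_\emptyset=h_\emptyset$ is the initial sheaf, the sheaf condition and Corollary \ref{Cover} give
\begin{equation}\label{Stars}
y_{\|Y\|}\simeq\colim_{\sigma\in\Sigma}y_{U_\sigma},\qquad h_{\|Y\|}\simeq\colim_{\sigma\in\Sigma}h_{U_\sigma}\qquad\text{in }\X.
\end{equation}

\begin{lemma}\label{Real}
The maps $q_\sigma\colon U_\sigma\to Y_{\min\sigma}$, $(t,y)\mapsto y_{\min\sigma}$, are filtered homotopy equivalences, natural in $\sigma$. The functor $\min\colon\Sigma\to\J$ is cofinal. Consequently, $h_{\|Y\|}\simeq\colim_{j}h_{Y_j}$ in $\X$.
\end{lemma}

\begin{proof}
Let $b_\sigma$ be the barycenter of $\sigma$. Then $y\mapsto(b_\sigma,y)$ is a section of $q_\sigma$. Send $((t,y),\lambda)$ to $((1-\lambda)t+\lambda b_\sigma,y)$ for $\lambda<1$, and to $(b_\sigma,y_{\min\sigma})$ for $\lambda=1$. This is a filtered deformation of $U_\sigma$ onto that section. It is continuous by the criterion above, because it does not change any $y_j$ which remains defined.

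For $j\in\J$, the poset $\{\sigma\mid\min\sigma\geq j\}$ is the subdivision of $\J_{\geq j}$, which is contractible. So $\min$ is cofinal, and the last assertion follows from \eqref{Stars}.
\end{proof}

For an open subset $Q\subseteq P$, define $\rho_QF(X)=F(X_Q)$. On a given $X$, this is $j_*j^*F$, where $j\colon X_Q\to X$ is the inclusion. Let $1_Q$ be the sheaf whose value on $X$ is a point if $X=X_Q$, and is empty otherwise.

\begin{prop}\label{Closure}
The subcategory $\R\subset\X$ is closed under small colimits, finite products and the functors $\rho_Q$. It contains the sheaves $1_Q$.
\end{prop}

\begin{proof}
Since $\pi_0\Map_\X(h_X,h_Y)=[X,Y]$, every span in $\R$ is equivalent to one coming from a span in $\Met$. By Lemma \ref{Real}, $\R$ is closed under pushouts and small sums, hence under all small colimits. Binary products are given by $h_Y\times h_Z=h_{Y\times_PZ}$.

Let $T\subset[0,1]^P$ be the set of those $t$ whose support is $P_{\leq u}$ for some $u$, filtered by $\varphi(t)=u$. A filtered map $X\to T$ is a family of continuous functions $t_s\colon X\to[0,1]$, with $t_s$ positive exactly on the open set $X_{\geq s}$. For metrizable $X$, such families exist, and they form a convex set. Hence $h_T$ is the final object, and $h_{T_Q}\simeq1_Q$.

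Finally, let $e$ be a bounded embedding of $Y\in\Met$ in a normed space $V$. The function $r(t)=\sum_{s\in Q}t_s$ is positive exactly on $T_Q$. Define the relative cone
\[
J_QY=\{(t,0)\mid\varphi(t)\notin Q\}\cup\{(t,r(t)e(y))\mid\varphi(t)=\varphi(y)\in Q\}\subset T\times V,
\]
filtered through $T$. As $e$ is bounded, a filtered map $X\to J_QY$ is the same as a pair of filtered maps $X\to T$ and $X_Q\to Y$. Thus $h_{J_QY}=h_T\times\rho_Qh_Y\simeq\rho_Qh_Y$.
\end{proof}

\subsection{The representability theorem}

\begin{theo}\label{Sheaves}
Let $\Ss$ be a class of test spaces, and let $F$ be a sheaf of small $\infty$-groupoids on $\Ss$. There is a space $B\in\Met$ such that $\Map(X,B)\simeq\Conc F(X)$, naturally in $X\in\Ss$. In particular, $[X,B]$ is the set of concordance classes of sections of $F$ over $X$. If $F$ is homotopy invariant, then $F\simeq\Map(-,B)$ on $\Ss$.
\end{theo}

\begin{proof}
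As a presheaf on $\Ss$, $F$ is the colimit of the $y_Y$ over its $\infty$-category of elements. Every small $\infty$-category receives a cofinal functor from a small poset \cite[\S4.2.3]{HTT}. Since $\Ss$ is an ordinary category, we obtain a diagram $Y\colon\J\to\Ss$, indexed by a poset, such that $F=\colim_jy_{Y_j}$ as presheaves on $\Ss$. Put $B=\|Y\|$.

Let $G=\colim_\sigma y_{U_\sigma}$ and $G'=\colim_\sigma y_{Y_{\min\sigma}}$, both colimits being taken in presheaves on $\Met$. The sheafification of $G$ is $y_B$, by \eqref{Stars}. Call $\widetilde F$ the sheafification of $G'$. The maps $q_\sigma$ induce a commutative square
\[
\begin{tikzcd}
G\arrow{r}\arrow{d}&G'\arrow{d}\\
y_B\arrow{r}&\widetilde F.
\end{tikzcd}
\]
By cofinality, $G'$ restricts to $F$ on $\Ss$. This is already a sheaf, so the right vertical map is an equivalence on $\Ss$, by Lemma \ref{Restrict}. The top map becomes an equivalence after applying $\Conc$, because the $q_\sigma$ are filtered homotopy equivalences. On $\Ss$, we thus obtain maps
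\[
\Conc G\xrightarrow{\ a\ }h_B\xrightarrow{\ b\ }\Conc F
\]
whose composite is an equivalence. So $\Conc G$ is a retract of a sheaf on $\Ss$, and is itself a sheaf there.

On the other hand, $\Conc G$ is the presheaf colimit of the $h_{U_\sigma}$. By \eqref{Stars} and Lemma \ref{Restrict}, $a$ exhibits $h_B$ as its sheafification on $\Ss$. Hence $a$ is an equivalence, and so is $b$. The last assertion holds because $F\simeq\Conc F$ when $F$ is homotopy invariant.
\end{proof}

\section{Intersection cohomology}\label{SecIH}

In this section, we construct classifying spaces for intersection cohomology. We build them directly from Proposition \ref{Closure}, so that they are explicit and work for all metrizable spaces at once.

We use the standard $t$-structure on sheaves of spectra \cite[\S1.3.2]{SAG}, with cohomological indexing: $\tau^{\leq p}=\tau_{\geq-p}$. An abelian group stands for its Eilenberg--MacLane spectrum.

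Let $Q\subseteq P$ be open, and let $C$ be a sheaf of spectra on $\Met$. Write $\iota_QC$ for the cofiber of $\Sigma^\infty_+1_Q\otimes C\to C$. On a given $X$, this is $i_*i^*C$, where $i$ is the inclusion of the closed set $X\setminus X_Q$. Following \cite[\S1.4]{BBD}, define the partial truncation
\[
\tau_Q^{\leq p}C=\fib\big(C\to\iota_Q\tau^{>p}C\big).
\]
There are natural maps $\tau^{\leq p}C\to\tau_Q^{\leq p}C\to C$. The first is an equivalence over $X\setminus X_Q$, and the second is an equivalence over $X_Q$.

\begin{defin}
Let $Q_0$ be the set of maximal elements of $P$. Number the other elements $s_1,\dots,s_r$ so that each $Q_i=Q_0\cup\{s_1,\dots,s_i\}$ is open. A \emph{perversity} is any function $\p\colon\{s_1,\dots,s_r\}\to\mathbb Z$. For a spectrum $E$, let $\Pp^0$ be the constant sheaf with value $E$, and put
\[
\Pp^i=\tau_{Q_{i-1}}^{\leq\p(s_i)}\rho_{Q_{i-1}}\Pp^{i-1},\qquad\Pp=\Pp^r,\qquad\IH^k_{\p}(X;E)=\pi_{-k}\Pp(X).
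\]
\end{defin}

The basic example is the \emph{codimension poset} $\{0,2,3,\dots,n\}$, with the order opposite to that of the integers. Suppose that $\p$ is a Goresky--MacPherson perversity: $\p(2)=0$ and $\p(c)\leq\p(c+1)\leq\p(c)+1$. Then each partial truncation agrees with the total one over $X_{Q_i}$. For an abelian group $\pi$, the restriction $\Pp|_X$ is therefore Deligne's complex
\[
\tau^{\leq\p(n)}Rj_{n*}\cdots\tau^{\leq\p(2)}Rj_{2*}\,\pi,
\]
where $j_c$ is the open inclusion which adds the strata of codimension $c$. On pseudomanifolds, we recover the groups of \cite{GM2}. For other perversities, $\Pp|_X$ is the generalized Deligne sheaf of \cite{Fri}.

\begin{theo}\label{Main}
For every perversity $\p$, every spectrum $E$ and every $k\in\mathbb Z$, the sheaf $\Omega^\infty\Sigma^k\Pp$ has a classifying space $K(E,k,\p)\in\Met$. In particular,
\[
\pi_i\Map(X,K(E,k,\p))\cong\IH^{k-i}_{\p}(X;E)\qquad(i\geq0),
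\]
naturally in $X\in\Met$. As $k$ varies, these spaces form a spectrum object of $\R$.
\end{theo}

\begin{proof}
For a sheaf of spectra $C$, write $C_k=\Omega^\infty\Sigma^kC$. Say that $C$ is \emph{classified} if $C_k\in\R$ for all $k$. We apply Proposition \ref{Closure} four times.

(1) \emph{Constant sheaves are classified.} If $C$ is constant, so is $C_k$. A constant sheaf is a small colimit of copies of the final object.

(2) \emph{If $C$ is classified, so is $\rho_QC$.} This holds because $(\rho_QC)_k=\rho_Q(C_k)$.

(3) \emph{If $C$ is classified, so is $D=\tau^{\leq p}C$.} For $k\leq p$, we have $D_k\simeq C_k$. For $k>p$, the sheaf $D_k$ is connected, so its base point $*\to D_k$ is an effective epimorphism in $\X$. Hence $D_k$ is the colimit of the \v Cech nerve of this map, whose terms are the finite powers of $\Omega D_k=D_{k-1}$. By induction on $k$, all $D_k$ belong to $\R$.

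(4) \emph{If $C$ is classified, so is $C'=\tau_Q^{\leq p}C$.} With $D$ as above, consider the square
\[
\begin{tikzcd}
D_k\times1_Q\arrow{r}\arrow{d}&D_k\arrow{d}\\
C'_k\times1_Q\arrow{r}&C'_k.
\end{tikzcd}
\]
We claim that it is a pushout in $\X$. It suffices to check this on each $X$, and then separately over $X_Q$ and over its complement, since these two restrictions preserve colimits and are jointly conservative \cite[A.5.11]{HA}. Over $X_Q$, both horizontal maps are equivalences. Over the complement, the left column consists of initial objects and the right vertical map is an equivalence. This proves the claim. Now $C'_k\times1_Q\simeq C_k\times1_Q$, so $C'_k$ is a pushout of objects of $\R$.

By induction on $i$, every $\Pp^i$ is classified.
\end{proof}

\begin{rem}\label{Formula}
For a Goresky--MacPherson perversity, step (4) is not needed. Write $J_c$ for the relative cone $J_Q$, where $Q$ is the set of codimensions smaller than $c$, and write $B$ for the bar construction. For $k\geq\p(n)$, steps (2) and (3) give
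\[
K(\pi,k,\p)\simeq B^{k-\p(n)}\,J_n\,B^{\p(n)-\p(n-1)}\,J_{n-1}\cdots B^{\p(3)-\p(2)}\,J_2\,(\pi).
\]
Removing the $J_c$ leaves the usual formula $K(\pi,k)=B^k\pi$. The perversity records at which stages of the delooping the cones are inserted.
\end{rem}

\begin{rem}
Chataur and Tanr\'e ask in the introduction of \cite{CT} for a way to attach a filtered infinite loop space to an infinite loop space and a perversity. Theorem \ref{Main} gives a topological one. For a general spectrum $E$, however, the resulting groups depend on the stratification: on the cone over $S^{c-1}$, one finds $\tau^{\leq p}(E\oplus\Sigma^{1-c}E)$ and not $E$. We claim neither topological invariance nor Poincar\'e duality for such coefficients.
\end{rem}

\section{Cones and a Whitehead theorem}\label{SecCones}

In this section, we give a presheaf model for the filtered homotopy types of locally conical spaces, with no fibrancy assumption.

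\begin{defin}
Let $s\in P$, and let $L$ be a compact metrizable space filtered by $P_{\geq s}$. The \emph{cone} $c_sL$ is $L\times[0,1]/L\times\{0\}$, or a point if $L$ is empty. Its vertex lies in the stratum $s$, and its other points are filtered through $L$. Let $\Cone\subset\R$ be the full subcategory of cones, which is essentially small. A space $X\in\Met$ is \emph{locally conical} if each of its points is the vertex of a neighborhood which is filtered homeomorphic to a cone.
\end{defin}

\begin{ex}\label{Polyhedra}
Pseudomanifolds are locally conical. So are \emph{filtered polyhedra}, by which we mean realizations $|K|_P$ of finite ordered simplicial complexes $K\to N(P)$. Indeed, let $x\in|K|_P$ and choose a subdivision having $x$ as a vertex. The star of $x$ in the next barycentric subdivision is $c_s|L|_P=|\Delta^0*L|_P$, where $s=\varphi(x)$ and $L$ is a finite complex filtered by $P_{\geq s}$. Note also that a filtered simplex is the cone on the face opposite to its first vertex.
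\end{ex}

\begin{lemma}\label{Stalk}
Let $C$ be a cone and $F\in\X^h$. Then $F(C)$ is the stalk of $F|_C$ at the vertex. Consequently, $F\mapsto F(C)$ preserves colimits in $\X^h$.
\end{lemma}

\begin{proof}
Write $C=c_sL$. Since $L$ is compact, the images of the $L\times[0,\varepsilon)$ form a basis of neighborhoods of the vertex. Their inclusions in $C$ are filtered homotopy equivalences, which proves the first assertion. The second follows from Proposition \ref{Colimits} and Lemma \ref{Restrict}, as stalks preserve colimits.
\end{proof}

We will use the following fact. If $X$ is metrizable of finite covering dimension, then a map in $\Shv(X)$ which is an equivalence on all stalks is an equivalence \cite[7.2.3.6, 7.2.1.17]{HTT}.

By Proposition \ref{Closure}, the inclusion of $\Cone$ extends to a colimit-preserving functor $\Lambda$ on presheaves of small $\infty$-groupoids. It has a right adjoint:
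\[
\Lambda\colon\PSh(\Cone)\rightleftarrows\R\colon\mathcal N,\qquad\mathcal N(Y)(C)=\Map(C,Y).
\]

\begin{theo}\label{Cones}
The functor $\Lambda$ is fully faithful, and its essential image contains every locally conical space of finite covering dimension. A filtered map $f\colon A\to B$ between two such spaces is a filtered homotopy equivalence if and only if $\Map(C,A)\to\Map(C,B)$ is a weak equivalence for every cone $C$.
\end{theo}

\begin{proof}
By Lemma \ref{Stalk}, $\mathcal N$ preserves colimits. The unit $\mathrm{id}\to\mathcal N\Lambda$ is an equivalence on representable presheaves, hence on all presheaves. So $\Lambda$ is fully faithful.

Let $X$ be locally conical and finite dimensional, and let $\epsilon\colon X'=\Lambda\mathcal NX\to X$ be the counit. Then $\mathcal N(\epsilon)$ is an equivalence. By Lemma \ref{Stalk}, the map $h_{X'}|_X\to h_X|_X$ is an equivalence on stalks, so it is an equivalence. Taking global sections, we find $g\colon X\to X'$ with $\epsilon g\simeq\mathrm{id}$. By adjunction, $\epsilon$ also induces an equivalence $\Map(X',X')\to\Map(X',X)$. Since $\epsilon g\epsilon\simeq\epsilon$, we get $g\epsilon\simeq\mathrm{id}$. So $X$ is in the image of $\Lambda$. On that image $\mathcal N$ is fully faithful, which gives the last assertion.
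\end{proof}

In particular, on finite dimensional locally conical spaces, $\IH^k_{\p}$ is represented in $\PSh(\Cone)$ by $\mathcal N K(E,k,\p)$.

\section{Representability in the model category $\sS$}\label{SecModel}

In this section, we determine which of the invariants classified above are representable in the sense of \cite{Dou}. We begin by recalling what we need.

The category $\sS$ of simplicial sets over $N(P)$ is a simplicial model category whose cofibrations are the monomorphisms \cite{Dou}. Let $R(P)$ be the poset of non-empty chains of $P$. For a filtered space $X$, the \emph{diagram} $DX$ is the presheaf $I\mapsto\Map(|\Delta^I|_P,X)$ on $R(P)$. Its homotopy groups are the filtered homotopy groups of \cite{Dou}. A filtered map is a \emph{weak equivalence} if it induces an equivalence of diagrams.

By \cite[Theorems 1.1 and 1.3]{DW} and the comments following them, the functors $|-|_P$, $\Sing$ and $D$ preserve and reflect weak equivalences, and the unit $K\to\Sing|K|_P$ is a weak equivalence. Moreover, these functors identify the $\infty$-categories underlying $\sS$ and $\Top$ with $\PSh(R(P))$.

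\subsection{A criterion}

\begin{theo}\label{Criterion}
For a sheaf $F\in\X^h$ with small values, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a fibrant $B\in\sS$ such that $F(X)\simeq\Map(\Sing X,B)$, naturally in the filtered polyhedron $X$.
\item[(b)] The sheaf $F$ inverts the weak equivalences between filtered polyhedra.
\item[(c)] For all $s\in P$ and all finite complexes $L=L_1\cup L_2$ filtered by $P_{\geq s}$, with $L_0=L_1\cap L_2$, we have
\[
F(c_sL)\xrightarrow{\ \sim\ }F(c_sL_1)\times_{F(c_sL_0)}F(c_sL_2).
\]
\end{enumerate}
\end{theo}

\begin{proof}
It is clear that (a) implies (b). Assume (b), and let $Z$ be the double mapping cylinder of $c_sL_1\leftarrow c_sL_0\to c_sL_2$. Pushouts along monomorphisms in $\sS$ are homotopy pushouts, so $Z\to c_sL$ is a weak equivalence. Since $F$ is a homotopy invariant sheaf, $F(Z)$ is the fiber product in (c). Thus (c) holds.

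Assume (c). Extend $D$ to $\X^h$ by $DG(I)=G(|\Delta^I|_P)$. Simplices are cones, so $D$ preserves colimits by Lemma \ref{Stalk}. By Corollary \ref{Cover}, the formula
\[
F'(X)=\Map_{\PSh(R(P))}(DX,DF)
\]
then defines a homotopy invariant sheaf. It satisfies (a), with $B$ corresponding to $DF$, hence also (c). The functor $D$ induces a natural map $\alpha\colon F(X)\simeq\Map_\X(h_X,F)\to F'(X)$.

The set of filtered maps $|\Delta^{I'}|_P\to|\Delta^I|_P$ is convex, and it is non-empty exactly when $I'\subseteq I$. So $D|\Delta^I|_P$ is the presheaf represented by $I$, and $\alpha$ is an equivalence on $|\Delta^I|_P$. Every filtered simplex is filtered homotopy equivalent to one of these. By (c) and induction on the number of simplices of $L$, the map $\alpha$ is an equivalence on every $c_sL$ with $L$ a finite complex. By Example \ref{Polyhedra} and Lemma \ref{Stalk}, it is an equivalence on the stalks of any filtered polyhedron $X$, and therefore on $X$.
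\end{proof}

\subsection{Intersection cohomology is not representable}

Intersection cohomology does not satisfy (c). We prove more: a representing object does not exist even if we only ask for a bijection of sets, on very simple pseudomanifolds.

Fix $s<t$ in $P$ with $t$ maximal, and put $p=\p(s)$. If $L$ is a polyhedron placed in the stratum $t$, Lemma \ref{Stalk} gives the cone formula
\begin{equation}\label{ConeFormula}
\IH^j_{\p}(c_sL;\pi)=H^j(L;\pi)\ \text{ for }j\leq p,\qquad\IH^j_{\p}(c_sL;\pi)=0\ \text{ for }j>p.
\end{equation}
Let $\mathcal T_c\subset\Top$ be the full subcategory of closed oriented PL pseudomanifolds with two strata: a regular one over $t$, and a singular one of codimension $c$ over $s$. Strata need not be connected.

\begin{theo}\label{No}
Assume that $1\leq p\leq c-2$, that $k>p$ and that $\pi\neq0$. There is no $B\in\sS$ with a bijection
\[
\IH^k_{\p}(X;\pi)\cong\mathrm{Hom}_{\mathrm{Ho}(\sS)}(\Sing X,B)
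\]
which is natural in $X\in\mathcal T_c$.
\end{theo}

\begin{proof}
Suppose that $B$ exists, and take it fibrant. Put $m=k-p$, so that $1\leq m<k$. Let $Z^0$ be a point, and let $Z^i=S^i$ for $i\geq1$. For a finite complex $L$ in the stratum $t$, put $F(L)=\Map(\Delta^0*L,B)$, where the cone point lies over $s$.

Let $L$ be a triangulation of $S^p$, $D^{p+1}$ or $S^{p+1}$. Since $p+1\leq c-1$, it is a retract of a connected manifold $M$ of dimension $c-1$ which is a sphere or a product of two spheres. The cone on $M$ is a filtered retract of the suspension $\Sigma M$. Hence $Z^i\times c_sL$ is a filtered retract of $Z^i\times\Sigma M$, which belongs to $\mathcal T_c$. A natural bijection restricts to retracts, so the sets of free homotopy classes satisfy
\[
[Z^i,F(L)]\cong\IH^k_{\p}(Z^i\times c_sL;\pi).
\]
By homotopy invariance and Mayer--Vietoris, $\IH^k(S^i\times Y)\cong\IH^k(Y)\oplus\IH^{k-i}(Y)$. Using \eqref{ConeFormula}, we find the following.
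\begin{itemize}
\item For $L=D^{p+1}$ or $S^{p+1}$, the set $[Z^i,F(L)]$ is a point for $0\leq i\leq m$. So $F(L)$ is $m$-connected.
\item The space $F(S^p)$ is connected, and $[S^m,F(S^p)]\cong\pi$. So $\pi_mF(S^p)\neq0$.
\end{itemize}
Now write $S^{p+1}=D_+\cup_{S^p}D_-$. Since $B$ is fibrant, $F(S^{p+1})$ is the homotopy pullback of $F(D_+)\to F(S^p)\leftarrow F(D_-)$. This gives a fiber sequence
\[
\Omega F(S^p)\to F(S^{p+1})\to F(D_+)\times F(D_-)
\]
whose total space and base are $m$-connected. Hence $\pi_mF(S^p)=\pi_{m-1}\Omega F(S^p)$ is trivial, a contradiction.
\end{proof}

\begin{cor}\label{NoGM}
Let $P$ be the codimension poset, $\p$ a non-zero Goresky--MacPherson perversity, $\pi\neq0$ and $k\geq2$. On closed oriented PL pseudomanifolds, $\IH^k_{\p}(-;\pi)$ is not represented by any object of the homotopy category of $\sS$, or of a left Bousfield localization of $\sS$.
\end{cor}

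\begin{proof}
There is a codimension $c\geq3$ with $\p(c)=1$, and Theorem \ref{No} applies to it. A fibrant object of a localization is fibrant in $\sS$, and represents the same functor in both homotopy categories.
\end{proof}

\begin{rem}
The corollary covers the model structure of \cite{Haine}. It also shows that, in this range, neither $\Sing K(\pi,k,\p)$ nor the simplicial sets of \cite{CT} are fibrant. Since conically stratified spaces are fibrant \cite{Dou}, no classifying space is conically stratified. The cases left out are $\p=0$ and $k\leq1$. In those cases, the intersection cohomology of a normal pseudomanifold is the ordinary cohomology of an open union of strata.
\end{rem}

\subsection{Spectra in $\sS$}

Let $P$ be the codimension poset. Mapping into a spectrum object of $\sS$ gives a contravariant functor $\FF$ from $\sS$ to spectra. It inverts weak equivalences, sends $\emptyset$ to $0$, and sends pushouts along monomorphisms to pullbacks. We call any functor with these properties \emph{excisive}, and we write $\FF(X)$ for $\FF(\Sing X)$.

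A \emph{flagged ball} is the unit ball of $\mathbb R^n$, filtered by codimension along a flag
\[
\mathbb R^n\supset\mathbb R^{n-c_1}\supset\dots\supset\mathbb R^{n-c_r},\qquad2\leq c_1<\dots<c_r\leq n.
\]
Its singular strata are artificial. A weak form of topological invariance is to ask that a theory does not distinguish a flagged ball from one of its regular points. Intersection cohomology has this property for all Goresky--MacPherson perversities \cite{GM2}.

\begin{theo}\label{Rigid}
Let $\FF$ be excisive, and let $E$ be its value on a regular point. Suppose that, for every flagged ball, the inclusion of a regular point induces an equivalence on $\FF$. Then $\FF(K)\simeq E^{|K|}$, naturally in the finite filtered simplicial set $K$. That is, $\FF$ is the $E$-cohomology of the underlying space.
\end{theo}

\begin{proof}
Let $I=\{c_1,\dots,c_r\}$ be a non-empty set of singular codimensions, and put $a=c_1-1$. The corresponding flagged ball is the join
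\[
D^{n-c_r}*S^{c_r-c_{r-1}-1}*\dots*S^{c_2-c_1-1}*S^a,
\]
whose factors lie in the strata $c_r,c_{r-1},\dots,c_1,0$. Collapsing factors to points shows that $\Delta^I*S^a$ and $\Delta^I*\mathrm{pt}$ are filtered retracts of this ball, compatibly with a regular point $\mathrm{pt}\in S^a$. A retract of an equivalence is an equivalence, so
\begin{equation}\label{Flag}
\FF(\Delta^I*S^a)\xrightarrow{\ \sim\ }\FF(\Delta^I*\mathrm{pt})\xrightarrow{\ \sim\ }\FF(\mathrm{pt}).
\end{equation}

For a finite complex $L$ in the regular stratum, put $G(L)=\fib(\FF(\Delta^I*L)\to\FF(\Delta^I))$. This functor vanishes on $\emptyset$, inverts homotopy equivalences and sends pushouts along inclusions to pullbacks. By induction on $a$, the fiber of $G(S^a)\to G(\mathrm{pt})$ is $\Sigma^{-a}G(\mathrm{pt})$. This fiber vanishes by \eqref{Flag}. Hence $G(\mathrm{pt})=0$, which means that $\FF(\Delta^I*\mathrm{pt})\simeq\FF(\Delta^I)$.

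Together with \eqref{Flag}, this shows that $\FF$ inverts all inclusions between non-degenerate simplices of $N(P)$. Every filtered simplex projects onto a non-degenerate one by a filtered homotopy equivalence, so $\FF$ inverts all maps between filtered simplices. The category of filtered simplices has the homotopy type of $N(P)$, which is contractible. So $\FF$ is constant on this category, with value $E$. We obtain a natural map
\[
\FF(K)\longrightarrow\lim_{\Delta\to K}\FF(\Delta)\simeq E^{|K|},
\]
the limit being taken over the simplices of $K$. It is an equivalence when $K$ is empty or a simplex, and both sides send pushouts along monomorphisms to pullbacks. By induction on cells, it is an equivalence for all finite $K$.
\end{proof}

\section{Applications and examples}\label{SecEx}

In this section, we describe one classifying space geometrically, and we illustrate the difference between the two homotopy theories.

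\subsection{The moment map}\label{Moment}

Let $P=\{s<t\}$, $\p(s)=1$ and $k=2$. Put $A(X)=\Map(X_t,S^1)$. By step (3) in the proof of Theorem \ref{Main}, $K(\mathbb Z,2,\p)$ is a classifying space for $BA$.

Give $\mathbb{CP}^\infty$ and the simplex $\Delta^\infty$ their metric topologies, and let $\mu[z]=(|z_i|^2/\|z\|^2)_i$ be the moment map. Consider its mapping cylinder
\[
K=\Delta^\infty\sqcup\big(\mathbb{CP}^\infty\times(0,1]\big),
\]
with singular stratum $\Delta^\infty$. We give $K$ the coarsest topology for which the second piece is an open subspace and the projection to $\Delta^\infty\times[0,1]$ is continuous. It is metrizable, by the same kind of embedding as for $J_QY$. We claim that $K\simeq K(\mathbb Z,2,\p)$.

Let $U_i\subset K$ be the open set where the $i$-th barycentric coordinate is positive. Moving the numbers $|z_i|^2$ linearly to the barycenter of $S$, while keeping the arguments of the $z_i$, deforms $U_S$ onto the cone over the torus $(S^1)^S/S^1$. So taking arguments gives equivalences $h_{U_S}\simeq A^S/A$, natural in $S$. By Corollary \ref{Cover}, $h_K\simeq(\colim_SA^S)/A$. The colimit is the infinite join of copies of $A$, which is the final object because $A$ is pointed. Hence $h_K\simeq BA$.

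The fiber of $\mu$ over an interior point of an $n$-dimensional face is an $n$-torus. Thus the link of $K$ jumps from face to face, although its singular stratum is contractible.

\subsection{Filtered homotopy groups do not see the perversity}

Restriction to the regular part gives a map $\Pp\to\rho_{Q_0}\pi$. On classifying spaces, it corresponds to a map $K(\pi,k,\p)\to K_\infty$, where $K_\infty$ classifies $H^k(X_{Q_0};\pi)$.

\begin{prop}
If $\p\geq0$, the map $K(\pi,k,\p)\to K_\infty$ is a weak equivalence.
\end{prop}

\begin{proof}
It suffices to show that $\Pp\to\rho_{Q_0}\pi$ is an equivalence on $X=|\Delta^I|_P$. If $I$ contains no maximal element of $P$, both sheaves vanish on $X$. Otherwise, each $X_{Q_i}$ is the complement of a proper, possibly empty, face. It meets every non-empty convex open subset of $X$ in a non-empty convex set. So each $\rho_{Q_i}$ leaves the constant sheaf unchanged on $X$, and so do the truncations, since $\p\geq0$.
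\end{proof}

For fixed $\pi$ and $k$, the spaces $K(\pi,k,\p)$ with $\p\geq0$ therefore all define the same object of the homotopy category of \cite{Dou}. By \eqref{ConeFormula}, cones on spheres can tell them apart.

\subsection{A weak equivalence which changes intersection cohomology}

Let $P=\{s<t\}$, $p=\p(s)\geq1$ and $\pi\neq0$. Write $S^{p+1}=D_+\cup_{S^p}D_-$, and consider the filtered polyhedron
\[
Z=c_sD_+\cup\big(c_sS^p\times[0,1]\big)\cup c_sD_-,
\]
whose singular stratum is an interval. As in the proof of Theorem \ref{Criterion}, collapsing $[0,1]$ gives a weak equivalence $Z\to c_sS^{p+1}$. On the other hand, Mayer--Vietoris and \eqref{ConeFormula} give
\[
\IH^{p+1}_{\p}(Z;\pi)\cong\pi,\qquad\IH^{p+1}_{\p}(c_sS^{p+1};\pi)=0.
\]
It is asked in \cite[\S6.2]{Dou} whether intersection cohomology factors through the diagram $DX$. This example shows that it does not factor through the homotopy type of $DX$. The computation uses only Mayer--Vietoris, homotopy invariance and the cone formula, so it applies equally to the versions defined by singular chains. It also shows that cones cannot be replaced by simplices in Theorem \ref{Cones}.

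\subsection{Group actions}

The introduction of \cite{Dou} also raises the problem of classifying $G$-spaces with a given orbit space. Let $G$ be a compact Lie group. Let $P$ be a finite set of conjugacy classes of closed subgroups, ordered so that smaller subgroups are larger in $P$. For a separable $X\in\Met$, let $F(X)$ be the groupoid of metrizable $G$-spaces with orbit space $X$ whose orbit types are given by $\varphi$.

Such $G$-spaces pull back along filtered maps and glue along open covers, so $F$ is a sheaf. By Palais's covering homotopy theorem \cite[II.7]{Bredon}, concordant objects are isomorphic. Theorem \ref{Sheaves} thus gives a filtered space $B$ such that $[X,B]$ is the set of isomorphism classes of $G$-spaces over $X$. This recovers Palais's classification theorem \cite{Palais}, without any assumption on the dimension of $X$. In the same way, any notion of bundle which pulls back and glues has a filtered classifying space for its concordance classes.

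\begin{thebibliography}{BBP}

\bibitem[AFR]{AFR} D.~Ayala, J.~Francis and N.~Rozenblyum, \emph{A stratified homotopy hypothesis}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[AFT]{AFT} D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Local structures on stratified spaces}, Adv. Math. \textbf{307} (2017).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BBP]{BBP} D.~Berwick-Evans, P.~Boavida de Brito and D.~Pavlov, \emph{Classifying spaces of infinity-sheaves}, arXiv:1912.10544.

\bibitem[Bor]{Borel} A.~Borel et al., \emph{Intersection cohomology}, Progr. Math. \textbf{50}, Birkh\"auser, 1984. Chapter IX is by M.~Goresky and R.~MacPherson.

\bibitem[Bre]{Bredon} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CT]{CT} D.~Chataur and D.~Tanr\'e, \emph{Natural operations in intersection cohomology}, arXiv:2005.04960.

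\bibitem[Dou]{Dou} S.~Douteau, \emph{A simplicial approach to stratified homotopy theory}, arXiv:1801.04797.

\bibitem[DW]{DW} S.~Douteau and L.~Waas, \emph{From homotopy links to stratified homotopy theories}, arXiv:2112.02394.

\bibitem[Elm]{Elm} A.~Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. \textbf{277} (1983).

\bibitem[Fri]{Fri} G.~Friedman, \emph{Intersection homology with general perversities}, Geom. Dedicata \textbf{148} (2010).

\bibitem[GM1]{GM1} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980).

\bibitem[GM2]{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983).

\bibitem[Hai]{Haine} P.~Haine, \emph{On the homotopy theory of stratified spaces}, arXiv:1811.01119.

\bibitem[Hub]{Huber} P.~J.~Huber, \emph{Homotopical cohomology and \v Cech cohomology}, Math. Ann. \textbf{144} (1961).

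\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[MW]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007).

\bibitem[Mil]{Milnor} J.~Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. \textbf{63} (1956).

\bibitem[Pal]{Palais} R.~Palais, \emph{The classification of $G$-spaces}, Mem. Amer. Math. Soc. \textbf{36} (1960).

\bibitem[Seg]{Segal} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968).

\end{thebibliography}

\end{document}
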